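\documentclass[pra,aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\pf}{\noindent{\it Proof. }}
\newcommand{\epf}{\hfill$\square$\medskip}
\newcommand{\ch}{\mathsf{c}}
\newcommand{\sh}{\mathsf{s}}
\newcommand{\G}{\mathcal{G}}
\begin{document}

\title{Sharp temperature limits for sub shot-noise interferometry with a repulsive bosonic Josephson junction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine up to which temperature $N$ repulsive bosons in a double well can beat the shot-noise limit. For the thermal state used directly as input, we prove a formula for the breakdown temperature with relative error $O(1/N)$, uniformly in the interaction strength. At fixed interaction it is linear in $N$, unlike previously fitted laws. Measuring a vanishing fraction of the atoms and rotating the others raises this temperature by a factor of up to two. We prove that this is optimal. At higher temperatures the thermal state is separable up to an exponentially small multiplicative error, so that no local protocol recovers an advantage, even with postselection.
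\end{abstract}
\maketitle

\section{Introduction}

An interferometer fed with $N$ unentangled particles cannot resolve a phase below the shot-noise limit $1/\sqrt N$. A state can do better precisely when its quantum Fisher information (QFI) exceeds $N$ \cite{ps,rmp}. Repulsive atoms in a double well form a bosonic Josephson junction (BJJ) whose ground state has this property. Since real junctions are never at zero temperature, one needs to know how much heating the property survives.

Mazzarella \cite{maz} studied this question by diagonalizing the two-site Bose-Hubbard Hamiltonian with interaction $U$ and hopping $J$. The breakdown temperature $T_{bd}$, at which the QFI falls to $N$, was fitted there by laws growing as $N^{1/4}\ln N$ for $U/J=0.001$ and as $N^{1/2}\ln N$ for $U/J=0.005$. The harmonic approximation, appropriate for $N\to\infty$ at fixed $\Lambda=NU/2J$, was later used to obtain the thermal QFI in closed form \cite{gsp,rmp}. That expression equals $N$ at the temperature
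\begin{equation}
k_BT_*=\frac{J\sqrt{1+\Lambda}}{{\rm artanh}\,(1/\sqrt{1+\Lambda})}\;.
\label{Tstar}
\end{equation}
It assumes small phase fluctuations, which fails near breakdown when $U/J$ is fixed. Large phase fluctuations have been described semiclassically in \cite{pit,vfs}. They are treated rigorously in \cite{gs} for bounded $N^2U/k_BT$, far above the temperatures relevant here.

The QFI of the input state does not settle the matter either, because a useless entangled state can become useful after local processing \cite{toth}. To exclude this one needs information on separability. Gibbs states of spin systems are separable at high temperature \cite{blmt}, and tight thresholds are now known for classes of Hamiltonians \cite{pzc,kiani}. These results concern the full tensor-product space and do not apply to bosons. The threshold of \cite{mathe} concerns entanglement between spatial modes in a Gaussian approximation. To our knowledge, neither the true law for $T_{bd}$ nor the limit for general protocols has been established.

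In this work we obtain both for repulsive bosons. Theorem \ref{th1} states that, uniformly in $U,J>0$,
\begin{equation}
T_{bd}=\Theta\,T_*\,[1+O(1/N)]\;,\qquad
\Theta=\frac{2J}{U\kappa_0}\;,\qquad
\kappa_0-\frac{I_1(\kappa_0)}{I_0(\kappa_0)}=\frac{2J}{U}\;,
\label{main}
\end{equation}
where $I_0,I_1$ are modified Bessel functions. The factor $\Theta$ decreases from $1$ to $1/2$ as $U/J$ grows. Theorem \ref{th2} shows that a simple feed-forward recovers the window between $\Theta T_*$ and $T_*$, and that above $T_*$ the state is exponentially close to a separable one, in a sense that survives postselection. Thus $T_*$, although it is not in general the breakdown temperature, is the ultimate limit of the junction.

\section{The model Hamiltonian}

In terms of the Schwinger pseudospin $\hat{\bf S}$ of length $S=N/2$, the two-site Bose-Hubbard Hamiltonian is, up to a constant,
\begin{equation}
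\hat H=-2J\hat S_x+U\hat S_z^2\;,\qquad U,J>0\;.
\end{equation}
All our statements concern this model. It describes a double well when $NU$ and $k_BT$ are small compared with the gap to the higher modes. We write $(\hat x,\hat y,\hat z)=\hat{\bf S}/S$, so that $\hat x^2+\hat y^2+\hat z^2=1+2/N$, and we set
\[
t=\frac{J}{k_BT}\;,\quad g=\Lambda t\;,\quad \kappa=Nt\;,\quad r=\sqrt{1+\Lambda}\;,\quad f=r\tanh(rt)\;.
\]
The thermal state is $\hat\rho=e^{-\hat K}/\mathcal Z$, where
\begin{equation}
\hat K=N\,h(\hat x,\hat z)\;,\qquad h=-tx+gz^2/2\;.
\end{equation}
The harmonic value of the QFI is $Nf$. The equation $f=1$ defines $t_*=J/k_BT_*$. From $\tanh(rt_*)=1/r$ and $\sinh(rt_*)=\Lambda^{-1/2}$ we get
\begin{equation}
r^{-2}\le t_*\le (r\sqrt\Lambda)^{-1}\;,\qquad \Lambda/r^2\le g_*:=\Lambda t_*<1\;.
\label{tstar}
\end{equation}

Let $R=I_1/I_0$ and $\Gamma(\kappa)=1-R(\kappa)/\kappa$. We use the standard facts that $R'=1-R/\kappa-R^2$, that $R$ increases from $0$ with $0<1-R=O(1/\kappa)$, and that $R/\kappa$ decreases from $1/2$. Hence $1/2<\Gamma<1$ and $0\le\kappa\Gamma'\le1/\kappa$. The root $\kappa_0$ in Eq. (\ref{main}) is therefore unique, and
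\begin{equation}
\Theta=\Gamma(\kappa_0)\;,\qquad \Theta\kappa_0=N/\Lambda\;,\qquad 1-\Theta\le1/\kappa_0\le\Lambda/N\;.
\label{Theta}
\end{equation}
The letters $C,c$ denote positive constants whose values may change from line to line.

\section{Analysis}

If a state has eigenvalues $p_j$, its QFI for a Hermitian generator $\hat W$ is \cite{bc}
\[
F=2\sum_{j,k}\frac{(p_j-p_k)^2}{p_j+p_k}\,|W_{jk}|^2\;.
\]
We write $F_\gamma$ when $\hat W=\hat S_\gamma$. The indicator used in \cite{maz} is $\chi_\gamma=\sqrt{N/F_\gamma}$. The QFI is convex in the state. For rotations of $n$ two-level atoms it is at most $n^2$, and at most $n$ for fully separable states. Every state satisfies $F_y\ge\av{\hat S_x}^2/\av{\hat S_z^2}$ \cite{ps,rmp}.

\subsection{Sum rules}

We combine the spectral form of the QFI \cite{hauke} with a moment argument of Falk-Bruch type \cite{fb}. Put $\omega_{jk}=(E_k-E_j)/k_BT$. Let $\nu$ be the positive measure that gives mass $|W_{jk}|^2(p_j-p_k)/\omega_{jk}$ to the point $\xi=\omega_{jk}^2$, the quotient being $p_j$ if $\omega_{jk}=0$. Its moments $M_i(\hat W)=\int\xi^i d\nu$ are
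\[
M_0=\int_0^1{\rm Tr}(\hat\rho^{\,s}\hat W\hat\rho^{\,1-s}\hat W)\,ds\;,\quad
M_1=\av{[\hat W,[\hat K,\hat W]]}\;,\quad
M_{i+1}(\hat W)=M_i({\rm i}[\hat K,\hat W])\;.
\]
Moreover $F=\int\xi\psi\,d\nu$ and $\av{\hat W^2}=\int d\nu/\psi$, where
\[
\psi(\xi)=\frac{2\tanh(\sqrt\xi/2)}{\sqrt\xi}=\sum_{n\ge0}\frac{8}{\xi+(2n+1)^2\pi^2}\;.
\]
The function $\psi$ is convex, decreasing and Lipschitz, while $\xi\psi$ is concave and increasing. Also $1\le1/\psi\le1+\min(\xi/12,\sqrt\xi/2)$. With Jensen's inequality these facts give
\begin{equation}
M_1\psi(M_2/M_1)\le F\le M_1\psi(M_1/M_0)\;,\qquad 0\le\av{\hat W^2}-M_0\le M_1/12\;.
\label{jensen}
\end{equation}

The commutation relations yield $M_1(\hat S_x)=Ng\av{\hat y^2-\hat z^2}$, $M_1(\hat S_z)=Nt\av{\hat x}$ and ${\rm i}[\hat K,\hat S_z]=-2t\hat S_y$. The moments of $\hat S_y$, written from now on without argument, are
\begin{equation}
M_0=\frac{N\av{\hat x}}{4t}\;,\qquad
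M_1=N\big(t\av{\hat x}+g\av{\hat x^2-\hat z^2}\big)\;,\qquad
M_2=4N(t+g)^2\,[\,t+O(\eta)\,]\;,
\label{moments}
\end{equation}
where $\eta=t\av{1-\hat x}+g\av{\hat z^2}+g/N$ and the implied constant is absolute.

Only $M_2$ needs comment. To leading order a commutator of polynomials in $\hat x,\hat y,\hat z$ is ${\rm i}/S$ times their Poisson bracket, with $\{x,y\}=z$ and cyclic. Put $d=t+gx$. Then $\{y,h\}=zd$, and
\[
Q:=\{zd,\{zd,h\}\}=td\,(xd-gy^2)+gz^2\,[\,gxd-td+g^2(2y^2-z^2)\,]\;.
\]
The operator defining $M_2$ is a homogeneous cubic in $t,g$, and its $t^3$ term is exactly $4Nt^3\hat x$. Hence $M_2=4N\av{\hat Q}+O(g(t+g)^2)$ for any ordering of the factors in $\hat Q$. We order the terms containing $y^2$ or $z^2$ as $\hat y(\cdots)\hat y$ in the first part of $Q$ and as $\hat z(\cdots)\hat z$ in the second. Equation (\ref{moments}) then follows from
\begin{equation}
\av{\hat y^2+\hat z^2}\le2\av{1-\hat x}+2/N\;.
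\label{perp}
\end{equation}

\begin{lemma}\label{l1}
For all $N$ and $T$ one has $\av{\hat y^2}\le\av{\hat x^2}$ and
\[
F_y\le Nf\;,\qquad F_z\le N\;,\qquad F_x\le g(N+2)/2\;.
\]
The QFI for any rotation axis is a convex combination of $F_x,F_y,F_z$.
\end{lemma}

\pf The upper bound on $F$ in (\ref{jensen}) increases with $M_0$ and $M_1$. Inserting $M_0\le N/4t$ and $M_1\le N(t+g)$ gives $F_y\le Nf$.

In the Fock basis $e^{-\hat K}$ and $\hat S_x^2-\hat S_y^2$ have nonnegative entries. So $\av{\hat y^2}\le\av{\hat x^2}$, and $F_x\le M_1(\hat S_x)\le g(N+2)/2$.

Choose an eigenbasis of $\hat S_x$ in which $\hat S_y$ has nonnegative entries. The entries of $\hat S_z$ have the same moduli, and the off-diagonal entries of $\hat K$ are nonpositive. Thus $\hat\rho^{\,s}$ has nonnegative entries and $M_0(\hat S_z)\le M_0(\hat S_y)$. Then (\ref{jensen}) gives $F_z\le2[M_0(\hat S_z)M_1(\hat S_z)]^{1/2}\le N$.

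Finally, the QFI matrix is diagonal, because $\hat\rho$ is real in the Fock basis and invariant under a rotation by $\pi$ about $x$. \epf

\subsection{Finite temperature analysis}

\begin{lemma}\label{l2}
(a) For all parameters, $\av{\hat z^2}\le C(1+t+g)/(gN)$.

(b) Fix $L>1$. Uniformly for $t\le L$ and $1/L\le g\le L$,
\begin{equation}
F_y/N=\Gamma(\kappa)f+O(1/N)\;,\qquad
\ln\mathcal Z(t,g)=\ln\mathcal Z(0,g)+\ln I_0(\kappa)+O(t)\;.
\label{Fy}
\end{equation}

(c) Fix $L>1$. Uniformly for $\Lambda\le L$ and $t=t_*+\Delta$ with $\Delta\ge0$,
\begin{equation}
F_y/N=f+O\Big(\frac{\Lambda t}{N(1+\Delta)}\Big)\;.
\label{weak}
\end{equation}
\end{lemma}

\pf (a) The Berezin-Lieb inequalities \cite{lieb} place $\mathcal Z$ between the classical partition functions of the lower and upper symbols of $\hat K$. Both symbols equal $Nh+O(t+g)$. Hence $\ln\mathcal Z=\ln\mathcal Z_{cl}+O(t+g)$, where
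\[
\mathcal Z_{cl}(t,g)=(N+1)\int_0^1e^{-Ngz^2/2}\,I_0(\kappa\sqrt{1-z^2})\,dz\;.
\]
The substitution $z\to\sqrt2z$ shows that $\mathcal Z_{cl}(t,g/2)\le\sqrt2\,\mathcal Z_{cl}(t,g)$. Convexity of $\ln\mathcal Z$ in $g$ gives $Ng\av{\hat z^2}/4\le\ln\mathcal Z(t,g/2)-\ln\mathcal Z(t,g)$, and (a) follows.

(b) Regard $m=\av{\hat x}=\partial_\kappa\ln\mathcal Z\ge0$ as a function of $\kappa$ at fixed $g$. Then $m'=M_0(\hat x)-m^2$ and $M_0(\hat y)=m/\kappa$. The moments $M_1(\hat x)$ and $M_1(\hat y)$ are $O(1/N)$. So (a) and (\ref{jensen}) give
\[
\av{\hat x^2}=1-m/\kappa+O(1/N)\;,\qquad m'=1-m/\kappa-m^2+O(1/N)\;.
\]
The difference $\delta m=m-R$ vanishes at $\kappa=0$ and obeys $\delta m'+(1/\kappa+m+R)\,\delta m=O(1/N)$. The coefficient is bounded below by a positive constant, so $|\delta m|\le C\min(\kappa,1)/N$. Integration over $\kappa$ gives the formula for $\ln\mathcal Z$.

It also follows that $\av{\hat x^2}=\Gamma+O(1/N)$, and that $t(1-m)$, $t(1-\Gamma)$ and $\eta$ are $O(1/N)$. With $\xi_0=4t(t+g)$, Eq. (\ref{moments}) becomes
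\[
M_1/N=(t+g)\Gamma+O(1/N)\;,\quad M_1/M_0\ge\xi_0-O(1/N)\;,\quad M_2/M_1=\xi_0+O(1/N)\;.
\]
Since $(t+g)\psi(\xi_0)=f$, the two bounds in (\ref{jensen}) prove (\ref{Fy}).

(c) Let $\hat n=S-\hat S_x$, $\hat\rho_0\propto e^{-2t\hat n}$ and $\hat V=Ng\hat z^2/2$. Note that $t\ge t_*\ge\lambda_0:=1/(1+L)$. The relative entropy satisfies
\[
D(\hat\rho\|\hat\rho_0)\le D(\hat\rho\|\hat\rho_0)+D(\hat\rho_0\|\hat\rho)=\av{\hat V}_0-\av{\hat V}\le g\,(\av{\hat n}_0+1/2)\le Cg\;.
\]
For $0<\lambda<2t$ the Gibbs variational principle gives
\[
\lambda\av{\hat n}\le D(\hat\rho\|\hat\rho_0)+\ln\av{e^{\lambda\hat n}}_0\le Cg-\ln(1-e^{\lambda-2t})\;.
\]
Take $\lambda=2\Delta+\lambda_0$. By (\ref{tstar}), $e^{-2t_*}=e^{2(r-1)t_*}(r-1)/(r+1)=O(\Lambda)$. Therefore $\Lambda+\av{\hat n}\le C\Lambda t/(1+\Delta)$, which is bounded.

By (\ref{moments}) and (\ref{perp}), the three moments equal $N/4t$, $N(t+g)$ and $4Nt(t+g)^2$ up to relative errors $O((\Lambda+\av{\hat n})/N)$. Since $|d\ln\psi/d\ln\xi|\le1$, the bounds (\ref{jensen}) prove (\ref{weak}). \epf

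\subsection{Coherent-state representation}

We now try to write $e^{-\hat K}$ as a positive mixture of product states. Let $\hat\Pi({\bf n})=[(1+{\bf n}\cdot\bm\sigma)/2]^{\otimes N}$, and define
\[
\mathcal T[P]=(N+1)\int P({\bf n})\,\hat\Pi({\bf n})\,d{\bf n}\;,
\]
with the normalized measure on the unit sphere. Then $\mathcal T[1]=1$, and $\mathcal T[P]$ is positive and fully separable if $P\ge0$ \cite{gbb}.

Put ${\bf D}=(\nabla+{\rm i}\,{\bf n}\times\nabla)/2$, with $\nabla$ the tangential gradient. The Pauli algebra and the Leibniz rule give $\hat{\bf S}\hat\Pi=(S{\bf n}+{\bf D})\hat\Pi$. Integrating by parts,
\[
\hat{\bf S}\,\mathcal T[e^{-N\Phi}a]=\mathcal T[e^{-N\Phi}(S{\bf w}+{\bf n}-{\bf D})a]\;,\qquad
{\bf w}={\bf n}+{\bf p}+{\rm i}\,{\bf n}\times{\bf p}\;,\quad{\bf p}=\nabla\Phi\;.
\]
For real $\Phi$ and $a$, and $P=e^{-N\Phi}a$, it follows that
\begin{equation}
\tfrac12\big(\hat K\mathcal T[P]+\mathcal T[P]\hat K\big)=\mathcal T\big[e^{-N\Phi}\big(N\,{\rm Re}\,h({\bf w})+\mathcal A+N^{-1}\mathcal B\big)a\big]\;.
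\label{anti}
\end{equation}
Here $\mathcal A$ and $\mathcal B$ are real differential operators of orders one and two, independent of $N$. To represent $e^{-s\hat K}$ for $0\le s\le1$ we are thus led to the Hamilton-Jacobi equation
\begin{equation}
\partial_s\Phi={\rm Re}\,h({\bf w})\;,\qquad\Phi|_{s=0}=0\;.
\label{HJ}
\end{equation}

Write ${\bf w}=(X,Y,Z)$ and ${\bf b}={\bf b}_1+{\rm i}{\bf b}_2=(t,0,-gZ)$, with ${\bf b}_1,{\bf b}_2$ real. The characteristics of (\ref{HJ}) obey Hamilton's equations for ${\rm Re}({\bf b}\cdot{\bf w})$, with ${\bf b}$ held fixed in the differentiation:
\begin{align*}
\partial_s{\bf n}&={\bf b}_1-({\bf b}_1\cdot{\bf n}){\bf n}-{\bf b}_2\times{\bf n}\;,\\
\partial_s{\bf p}&=-{\bf b}_1+({\bf b}_1\cdot{\bf n})({\bf n}+{\bf p})-({\bf b}_1\cdot{\bf p}){\bf n}-{\bf b}_2\times{\bf p}\;.
\end{align*}
Equivalently, ${\bf n}$ is the Bloch direction of a spinor $u$, and
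\begin{equation}
\partial_s{\bf w}={\rm i}\,{\bf b}\times{\bf w}\;,\qquad\partial_su=\tfrac12\,{\bf b}\cdot\bm\sigma\,u\;.
\label{char}
\end{equation}
Initially ${\bf w}={\bf n}={\bf n}_0=(x,y,z)$ is real and $|u|=1$. Equation (\ref{HJ}) has a smooth solution as long as these trajectories form no caustic. The next lemma, which is the main step, shows that none forms anywhere on the sphere above $T_*$.

\begin{lemma}\label{l3}
Let $0<t<t_*$ and $g=\Lambda t$, or let $t=0$ and $0\le g<1$. Then (\ref{char}) has a solution for $0\le s\le1$, and each map ${\bf n}_0\mapsto{\bf n}(s)$ is a diffeomorphism of the sphere.
\end{lemma}

\pf Let $\delta$ denote the derivative along a unit tangent vector $(\delta x,\delta y,\delta z)$ at ${\bf n}_0$. A local diffeomorphism of the sphere is a diffeomorphism, so it suffices to show that $\delta{\bf n}\ne0$. Put $\Omega=2(u_1\delta u_2-u_2\delta u_1)$ and $v_\perp=2|u_1u_2|$. Then
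\begin{equation}
|\delta{\bf n}|=|\Omega|/|u|^2\;,\qquad|\Omega(0)|=1\;,\qquad|\partial_s\Omega|=g\,v_\perp|\delta Z|\;.
\label{wr}
\end{equation}
If $t=0$, both $Z$ and $v_\perp$ are constant, so $|\Omega|\ge1-g>0$.

For $t>0$ we use the time $\tau=ts$, with derivatives denoted by a dot. We shall prove
\begin{equation}
v_\perp|\delta Z|\le e^\tau\cosh r\tau\;.
\label{goal}
\end{equation}
This implies $|\Omega|\ge1-I(\tau)>0$, because for $\tau<t_*$
\begin{equation}
I(\tau):=\Lambda\int_0^\tau e^{\tau'}\cosh r\tau'\,d\tau'=1-e^\tau(\cosh r\tau-r\sinh r\tau)<1\;.
\label{I}
\end{equation}

{\it Notation.} Let $\ch=\cosh r\tau$, $\sh=r^{-1}\sinh r\tau$, $\vartheta=\sh/\ch$ and $\ell=1-\vartheta$. Then $\tau\le\sh$ and $\vartheta\le\tanh\tau$. The condition $\tau<t_*$ reads $r^2\vartheta<1$. It gives successively
\begin{equation}
\Lambda\vartheta<\ell\;,\qquad\Lambda\ch^2<r^2\;,\qquad\Lambda\sh\ch<1\;,\qquad\Lambda^2\sh^2<\ell\;.
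\label{elem}
\end{equation}
Let $\G\phi(\tau)=\int_0^\tau\sh(\tau-\tau')\phi(\tau')d\tau'$. This is the inverse of $\partial_\tau^2-r^2$ with zero initial data. By applying $\partial_\tau^2-r^2$ to the right-hand sides one checks that
\begin{equation}
\G\ch=\tau\sh/2\;,\qquad\G[\ch^2\sh]\le\sh^3/6\;,\qquad\G[\ch^3]\le\sh^2\ch/2\;.
\label{green}
\end{equation}

{\it Step 1: the trajectory.} Equation (\ref{char}) gives $\dot Z={\rm i}Y$, $\ddot Z=(1+\Lambda X)Z$ and $\dot X=\Lambda Z\dot Z$. Hence
\begin{equation}
\ddot Z=\big[1+\Lambda x+\tfrac12\Lambda^2(Z^2-z^2)\big]Z\;,\qquad Z(0)=z\;,\quad\dot Z(0)={\rm i}y\;.
\label{Z}
\end{equation}
Its real and imaginary parts are $A=z\alpha$ and $B=y\beta$, where
\[
\ddot\alpha=q\alpha\;,\qquad\ddot\beta=(q+\Lambda^2|Z|^2)\beta\;,\qquad q=1+\Lambda x+\tfrac12\Lambda^2(A^2-z^2-3B^2)\;,
\]
with $(\alpha,\dot\alpha)=(1,0)$ and $(\beta,\dot\beta)=(0,1)$ at $\tau=0$. We claim that
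\begin{equation}
0<\alpha\le\ch\;,\qquad0\le\beta\le\min(\ch,\tfrac65\sh)\;.
\label{ab}
\end{equation}

Consider the maximal initial interval in $[0,t]$ on which $\Lambda\alpha^2<r^2$ and $\Lambda\beta^2<r^2$. There $\Lambda(A^2-z^2)\le z^2$. Together with $x\le1-z^2/2$ this gives $q+\frac32\Lambda^2B^2\le r^2$. In the other direction, by (\ref{tstar}),
\[
q\ge1-\Lambda-\tfrac32\Lambda r^2\ge-2\Lambda r^2>-2/t^2>-(\pi/2t)^2\;.
\]
Sturm comparison now gives $0<\alpha\le\ch$ and $\beta\ge0$. It also shows that the inverse $\G_q$ of $\partial_\tau^2-q$ has a nonnegative kernel, bounded by that of $\G$.

Furthermore $\beta\le\sh+\Lambda^2\G[\ch^2\beta]$. By (\ref{elem}) and (\ref{green}), the number $\gamma=\sup_{(0,\tau]}\beta/\sh$ satisfies $\gamma\le1+\gamma\ell/6$. So $\beta\le\sh/(1-\ell/6)$, which implies (\ref{ab}) because $\sh=(1-\ell)\ch$. Since $\Lambda\ch^2<r^2$, the solution exists and (\ref{ab}) holds on all of $[0,t]$.

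{\it Step 2: the spinor.} Put $v_0=|u|^2$ and ${\bf v}=u^\dagger\bm\sigma u$, so that $v_\perp^2=v_x^2+v_y^2$. Then
\[
\dot v_0=v_x-\Lambda Av_z\;,\quad\dot v_x=v_0-\Lambda Bv_y\;,\quad\dot v_y=\Lambda Bv_x\;,\quad\dot v_z=-\Lambda Av_0\;.
\]
Assume $yz\neq0$; the other cases follow by continuity. While $v_y/y$ and $v_z/z$ are positive, we have $\dot v_0\le v_x$ and $\dot v_x\le v_0$. Hence $v_0\le E$ and $v_x\le\dot E$, where $E=\cosh\tau+|x|\sinh\tau\le e^\tau$. By (\ref{ab}), both ratios then differ from $1$ by at most $I(\tau)<1$, so they stay positive on $[0,t]$.

Since $\partial_\tau v_\perp^2=2v_0v_x\le2E\dot E$, we get $v_\perp^2\le E^2-z^2$. The Cauchy-Schwarz inequality gives $E^2\le e^\tau(\cosh\tau+x^2\sinh\tau)$. With $\lambda=e^{-\tau}\sinh\tau\le1/2$, we conclude that
\begin{equation}
v_\perp\le e^\tau\sqrt{1-2\mathcal D}\le e^\tau(1-\mathcal D)\;,\qquad\mathcal D=\tfrac12[\lambda y^2+(1-\lambda)z^2]\;.
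\label{vperp}
\end{equation}

{\it Step 3: the variation.} Fix $\tau$ and let $\mu=\max_{[0,\tau]}|\delta Z|/\ch$. By (\ref{vperp}) it remains to show that $1-1/\mu\le\mathcal D$, and we may assume $\mu>1$. Differentiating (\ref{Z}) gives
\[
\delta\ddot Z=q\,\delta Z+\Lambda^2(A^2+3{\rm i}AB)\,\delta Z+\Lambda Z(\delta x-\Lambda z\,\delta z)\;.
\]
Let $\beta_0$ solve $\ddot\beta_0=q\beta_0$ with data $(0,1)$, so that $0\le\beta_0\le\sh$. Then
\begin{align*}
\delta Z={}&\big[\delta z\,(\alpha-\Lambda^2z^2\G_q\alpha)+{\rm i}\,\delta y\,\beta_0\big]+\Lambda\,\delta x\,\G_qZ\\
&+\Lambda^2\G_q[A^2\delta Z]+{\rm i}\Lambda^2\G_q[B(3A\,\delta Z-z\,\delta z)]\;.
\end{align*}
We evaluate this at the time where the maximum $\mu$ is attained. From here on $\vartheta$ and $\ell$ refer to that time.

We have $0\le\Lambda^2z^2\G_q\alpha\le\Lambda^2\sh^2/2\le1/2$. So the first bracket has modulus at most $\ch\,(\delta z^2+\vartheta^2\delta y^2)^{1/2}$. Put $\varrho^2=y^2+z^2$. By (\ref{ab}), the three remaining arguments of $\G_q$ are bounded by $\varrho\ch$, $\mu z^2\ch^3$ and $\frac{24}5\mu|yz|\ch^2\sh$. Using (\ref{elem}) and (\ref{green}) and dividing by $\ch$, we find
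\begin{equation}
\mu\le\sqrt{\delta z^2+\vartheta^2\delta y^2}+\tfrac12\sqrt\ell\,\vartheta\varrho\,|\delta x|+\mu\big(\tfrac12\ell z^2+\tfrac45\vartheta\ell|yz|\big)\;.
\label{mu}
\end{equation}

Tangency implies $\delta z^2\le1-z^2$, whence $\delta z^2+\vartheta^2\delta y^2\le1-\ell z^2-\vartheta\,\delta x^2$. We use $\sqrt{1-a}\le1-a/2$ and maximize over $|\delta x|$. The first two terms of (\ref{mu}) are then at most $1-\ell z^2/2+\vartheta\ell\varrho^2/8$. Since $1-\ell z^2/2\ge(1+\vartheta)/2$, it follows that
\[
1-\frac1\mu\le2\lambda_1\ell\Big(\frac{\varrho^2}8+\frac45|yz|\Big)\;,\qquad\lambda_1=\frac{\vartheta}{1+\vartheta}\le\frac{\tanh\tau}{1+\tanh\tau}=\lambda\;.
\]
Comparing quadratic forms in $|y|,|z|$, this bound is at most $\mathcal D$ provided that
\[
(\lambda-\lambda_1\ell/2)(1-\lambda-\lambda_1\ell/2)\ge\tfrac{64}{25}\lambda_1^2\ell^2\;.
\]
Both factors on the left are nonnegative, and their product increases with $\lambda\le1/2$. So it suffices to take $\lambda=\lambda_1$. The condition then reads $(1-\ell/2)(1-\vartheta\ell/2)\ge\frac{64}{25}\vartheta\ell^2$. Its left side is at least $7/16$, and its right side is at most $\frac{64}{25}\cdot\frac4{27}<\frac7{16}$. This proves (\ref{goal}). \epf

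\section{The breakdown temperature}

We first consider the thermal state used directly as input, as in \cite{maz}.

\begin{theorem}\label{th1}
There are absolute constants $C,N_0$ such that, for $N\ge N_0$ and all $U,J>0$:

(i) if $0<T\le(1-C/N)\,\Theta T_*$, then $F_y>N$;

(ii) if $T\ge(1+C/N)\,\Theta T_*$, then the QFI is at most $N$ for every rotation axis.
\end{theorem}

\pf In case (ii), with $C\ge2$, we have $g\le2/(1+2/N)$ because $g_*<1$ and $\Theta>1/2$. Lemma \ref{l1} then gives $F_x,F_z\le N$. It also gives $F_y\le N$ whenever $t\le t_*$. It remains to study $F_y$ for $t\ge t_*$.

{\it Strong coupling, low temperature.} Let $\Lambda\ge1$ and $g\ge4$. Lemma \ref{l2}(a) gives $\av{\hat z^2}=O(1/N)$, and Lemma \ref{l1} then gives $\av{\hat x^2}\ge1/2-O(1/N)$. By (\ref{moments}), $M_1\ge Ng/3$ and $M_2\le CNg^2(t+g/N)$. The lower bound in (\ref{jensen}) yields
\[
N/F_y\le3/g+C\sqrt{1/\Lambda+1/N}\;.
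\]
We fix an absolute constant $L\ge2$ such that this is less than $1$ for $\Lambda,N\ge L$.

{\it Strong coupling, near breakdown.} Let $\Lambda\ge L$ and $g_*\le g\le4$. By Lemma \ref{l2}(b), $F_y/N=G(t)+O(1/N)$ with $G(t)=\Gamma(Nt)f(t)$. On this range $(rt)^2=O(1/\Lambda)$, and
\[
tG'(t)\ge\frac{r^2t}{2\cosh^2rt}\ge c\;.
\]
It therefore suffices to show that $G(t_*/\Theta)=1+O(1/N)$.

The derivative of $\ln(f/t)$ with respect to $\ln t$ is $O(1/\Lambda)$, while $\ln\Theta=O(\Lambda/N)$ by (\ref{Theta}). Hence $f(t_*/\Theta)=\Theta^{-1}+O(1/N)$. Next, $Nt_*/\Theta=g_*\kappa_0$, and $\ln g_*=O(1/\Lambda)$ by (\ref{tstar}). So $\Gamma(g_*\kappa_0)-\Theta=O(1/\Lambda\kappa_0)=O(1/N)$, as required.

{\it Weak coupling.} Let $\Lambda\le L$ and $t=t_*+\Delta$. The addition formula for $\tanh$ gives
\[
f-1=\frac{\Lambda\tanh r\Delta}{r+\tanh r\Delta}\ge\frac{c\,\Lambda\Delta}{1+\Delta}\;.
\]
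By (\ref{weak}), $F_y>N$ as soon as $\Delta\ge Ct/N$. Since $\Theta=1-O(1/N)$ here, the proof is complete. \epf

At fixed $U$ and $J$, Theorem \ref{th1} gives the scaling law
\begin{equation}
k_BT_{bd}=\frac{J}{\kappa_0}\,N+O(1)\;.
\end{equation}
The exponent of $N$ is one for every repulsion. The slope goes from $U/2$ for $U\ll J$ to $U/4$ for $U\gg J$, where the harmonic prediction (\ref{Tstar}) is too large by a factor of two. The fits of \cite{maz} therefore cannot hold asymptotically. The diagonalization data reported there are consistent with Eq. (\ref{main}): already at small $N$ the two agree within three percent.
\begin{center}
\begin{tabular}{cccc}
\hline
$\;N\;$ & $\;U/J\;$ & $\;k_BT_{bd}/J$ from \cite{maz}$\;$ & $\;\Theta k_BT_*/J\;$\\
\hline
30 & 0.08 & 1.70 & 1.74\\
30 & 0.1 & 1.97 & 2.02\\
100 & 0.003 & 0.63 & 0.64\\
100 & 0.01 & 1.04 & 1.06\\
\hline
\end{tabular}
\end{center}

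The factor $\Gamma(\kappa)$ in (\ref{Fy}) is the mean of $\cos^2\phi$ for a relative phase with weight $e^{\kappa\cos\phi}$, the distribution used in \cite{pit}. Detecting a few atoms is known to localize this phase \cite{jy}, which suggests a way to remove the factor. We call a protocol {\it local} if it consists of operations and measurements on individual atoms, with classical communication and possibly postselection.

\begin{theorem}\label{th2}
Fix $0<\epsilon<1/2$. The following statements hold for all $N\ge N_0(\epsilon)$, uniformly in $\Lambda\ge\epsilon$.

(i) If $T\le(1-\epsilon)T_*$, a deterministic local protocol that consumes at most $2N^{1/4}$ atoms produces a state with QFI larger than $N$. For $T_*/3\le T\le T_*$ its QFI is at least $N[f-o(1)]$.

(ii) If $T\ge(1+\epsilon)T_*$, there is a mixture $\hat\rho_{sep}$ of coherent states such that
\begin{equation}
e^{-\varepsilon_N}\hat\rho_{sep}\le\hat\rho\le e^{\varepsilon_N}\hat\rho_{sep}\;,\qquad\varepsilon_N=Ce^{-cN}\;,
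\label{sep}
\end{equation}
where $C,c$ depend only on $\epsilon$. Any state of $n$ two-level atoms obtained from $\hat\rho$ by a local protocol has QFI at most $n+2\varepsilon_Nn^2$ for every rotation axis, however small the success probability.
\end{theorem}

\pf (i) For $T<T_*/3$, Theorem \ref{th1} applies and no processing is needed. For $T_*/3\le T\le T_*$, Lemma \ref{l2}(b) applies by (\ref{tstar}). Moreover $f-1$ is bounded below by a positive constant if $T\le(1-\epsilon)T_*$, so it suffices to prove the second assertion. If $t\ge N^{-1/2}$, then $\Gamma(\kappa)\to1$, and again no processing is needed.

Let $t<N^{-1/2}$, so that $f=g+o(1)$. The Gaussian sum $\mathcal Z(0,g)$ equals $\sqrt{\pi N/2g}\,[1+o(1)]$. By (\ref{Fy}), the convex function $g\mapsto\ln\mathcal Z$ equals $-\frac12\ln g+o(1)$ plus a term independent of $g$, locally uniformly. Its derivative therefore converges, which means that
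\[
\av{\hat S_z^2}=\frac N{4g}\,[1+o(1)]\;.
\]

Let $k=\lfloor N^{1/4}\rfloor$. Measure $\sigma_x$ on $k$ atoms and $\sigma_y$ on $k$ others, and let ${\bf a}\in\mathbb R^2$ be the pair of sample means. Rotate the remaining atoms about $z$ by the angle that brings ${\bf a}$ to the positive $x$ axis.

Let ${\bf m}$ be the transverse Bloch vector of a remaining atom before the rotation, conditioned on the outcomes. For two distinct bosons, $\av{\sigma_x\otimes\sigma_x+\sigma_y\otimes\sigma_y}=1-\av{\sigma_z\otimes\sigma_z}=1+O(1/N)$. Hence $\mathbb E\,{\bf a}\cdot{\bf m}=1+O(1/N)$ and $\mathbb E|{\bf a}|^2=1+O(1/k)$, and so
\[
\mathbb E|{\bf a}-{\bf m}|^2+\mathbb E(1-|{\bf m}|^2)=O(1/k)\;.
\]
Both terms are nonnegative. After the rotation, the $x$ component of ${\bf m}$ is at least $|{\bf m}|-2|{\bf a}-{\bf m}|$. The output state, averaged over the outcomes, thus has $\av{\hat S_x'}=\frac N2[1-o(1)]$.

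Neither step changes the averaged distribution of $\hat S_z'$, so $\av{\hat S_z'^2}^{1/2}\le\av{\hat S_z^2}^{1/2}+k$. Consequently $F_y\ge\av{\hat S_x'}^2/\av{\hat S_z'^2}\ge N[g-o(1)]$.

(ii) The closure of the set of admissible $(t,g)$ is compact, and each of its points satisfies the hypothesis of Lemma \ref{l3}. The method of characteristics therefore gives a solution $\Phi$ of (\ref{HJ}) on the whole sphere for $0\le s\le1$. It is real-analytic in $({\bf n},s,t,g)$. By compactness, all constants below depend only on $\epsilon$.

We construct the amplitude by the usual optimal truncation of an analytic WKB series (see, for example, \cite{del}). Let $a_0>0$ solve $(\partial_s+\mathcal A)a_0=0$ with $a_0|_{s=0}=1$. Write $a=a_0\varphi$, and use coordinates that move with the vector field of $\mathcal A$. The equation $(\partial_s+\mathcal A+N^{-1}\mathcal B)a=0$ becomes
\[
\partial_s\varphi=N^{-1}\mathcal B_s\varphi\;.
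\]
The operators $\mathcal B_s$ are real and of second order. Their coefficients are holomorphic and uniformly bounded on a fixed complex neighborhood of the sphere.

Set $\varphi_0=1$ and $\varphi_j=\int_0^s\mathcal B_{s'}\varphi_{j-1}\,ds'$. Shrink the neighborhood in $j$ equal steps. By Cauchy's estimates each factor $\mathcal B_s$ costs at most $Cj^2$, so on the sphere
\[
|\varphi_j|\,,\ |\partial_s\varphi_j|\le\frac{(Cj^2)^j}{(j-1)!}\le(C_1j)^j\;.
\]
Let $j_0=\lfloor N/(eC_1)\rfloor$ and $\varphi=\sum_{j<j_0}N^{-j}\varphi_j$. Then $\varphi=1+O(1/N)$, and
\[
|\partial_s\varphi-N^{-1}\mathcal B_s\varphi|=N^{-j_0}|\partial_s\varphi_{j_0}|\le\varepsilon'\varphi\;,\qquad\varepsilon'=2e^{-j_0}\;.
\]

The function $P_s=e^{-N\Phi}a_0\varphi$ is positive, and $P_0=1$. Put $\hat Y=e^{s\hat K/2}\,\mathcal T[P_s]\,e^{s\hat K/2}$. By (\ref{anti}) and the positivity of $\mathcal T$, we have $-\varepsilon'\hat Y\le\partial_s\hat Y\le\varepsilon'\hat Y$. Gronwall's inequality, applied to the expectation value in each fixed vector, gives $e^{-\varepsilon'}\le\hat Y(1)\le e^{\varepsilon'}$. After normalization this is (\ref{sep}), with $\hat\rho_{sep}\propto\mathcal T[P_1]$ and $\varepsilon_N=2\varepsilon'$.

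Finally, a local protocol acts as a positive map that preserves full separability. By (\ref{sep}), its normalized output satisfies $\hat\rho_{out}\ge e^{-2\varepsilon_N}\hat\rho'_{sep}$ for some separable state $\hat\rho'_{sep}$. So $\hat\rho_{out}$ is a mixture of $\hat\rho'_{sep}$ and another state of weight at most $2\varepsilon_N$. Convexity of the QFI gives the bound $n+2\varepsilon_Nn^2$. \epf

\section{Conclusions}

We have located the two temperatures that govern interferometry with a repulsive bosonic Josephson junction. The thermal state itself beats the shot-noise limit up to $\Theta T_*$, with a relative error $O(1/N)$ that is uniform over the Rabi, Josephson and Fock regimes. At fixed interaction this temperature grows linearly with the number of bosons.

Between $\Theta T_*$ and $T_*$ the advantage is only hidden by fluctuations of the relative phase, and measuring a few atoms restores it. Above $T_*$ the state is a mixture of coherent states up to an exponentially small multiplicative error, and local protocols can gain at most an exponentially small amount.

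We have not computed the constants in the error terms, and we do not claim exact separability immediately above $T_*$. Our proofs use the sign of the interaction, so the corresponding limits for attractive bosons are not covered.

\begin{thebibliography}{99}
\bibitem{ps} L. Pezz\`e and A. Smerzi, Phys. Rev. Lett. {\bf 102}, 100401 (2009).
\bibitem{rmp} L. Pezz\`e, A. Smerzi, M. K. Oberthaler, R. Schmied, and P. Treutlein, Rev. Mod. Phys. {\bf 90}, 035005 (2018).
\bibitem{maz} G. Mazzarella, {\it Quantum interferometry at zero and finite temperature with two-mode bosonic Josephson junctions}, arXiv:1211.5014.
\bibitem{gsp} M. Gabbrielli, A. Smerzi, and L. Pezz\`e, {\it Multipartite entanglement at finite temperature}, arXiv:1805.03139.
\bibitem{pit} L. Pitaevskii and S. Stringari, Phys. Rev. Lett. {\bf 87}, 180402 (2001).
\bibitem{vfs} C. Vianello, M. Ferraretto, and L. Salasnich, {\it Finite-temperature entanglement and coherence in asymmetric bosonic Josephson junctions}, arXiv:2506.06224.
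\bibitem{gs} A. D. Gottlieb and T. Schumm, {\it Quantum noise thermometry for bosonic Josephson junctions in the mean field regime}, arXiv:0905.2491.
\bibitem{toth} G. T\'oth, T. V\'ertesi, P. Horodecki, and R. Horodecki, {\it Activating hidden metrological usefulness}, arXiv:1911.02592.
\bibitem{blmt} A. Bakshi, A. Liu, A. Moitra, and E. Tang, {\it High-temperature Gibbs states are unentangled and efficiently preparable}, arXiv:2403.16850.
\bibitem{pzc} H. Putterman, A. Zlokapa, and J. Cotler, {\it When quantum thermal states look classical}, arXiv:2607.28536.
\bibitem{kiani} B. T. Kiani, {\it Sharp universal death of entanglement threshold for Pauli Hamiltonians}, arXiv:2609.30149.
\bibitem{mathe} J. Math\'e, N. K. H. Li, P. Bakhshinezhad, and G. Vitagliano, {\it Thermal entanglement and out-of-equilibrium thermodynamics in 1D Bose gases}, arXiv:2604.01157.
\bibitem{bc} S. L. Braunstein and C. M. Caves, Phys. Rev. Lett. {\bf 72}, 3439 (1994).
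\bibitem{hauke} P. Hauke, M. Heyl, L. Tagliacozzo, and P. Zoller, Nat. Phys. {\bf 12}, 778 (2016).
\bibitem{fb} H. Falk and L. W. Bruch, Phys. Rev. {\bf 180}, 442 (1969); F. J. Dyson, E. H. Lieb, and B. Simon, J. Stat. Phys. {\bf 18}, 335 (1978).
\bibitem{lieb} E. H. Lieb, Commun. Math. Phys. {\bf 31}, 327 (1973).
\bibitem{gbb} O. Giraud, P. Braun, and D. Braun, {\it Classicality of spin states}, arXiv:0805.2592.
\bibitem{jy} J. Javanainen and S. M. Yoo, Phys. Rev. Lett. {\bf 76}, 161 (1996); Y. Castin and J. Dalibard, Phys. Rev. A {\bf 55}, 4330 (1997).
\bibitem{del} A. Deleporte, {\it Toeplitz operators with analytic symbols}, arXiv:1812.07202; {\it WKB eigenmode construction for analytic Toeplitz operators}, arXiv:1901.07215.
\end{thebibliography}

\end{document}
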